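\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bp}{\bar\partial}
\newcommand{\GeV}{\,\mathrm{GeV}}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\large\bf Exact graviton energy spectra from multi-body decays\\[1mm]
in the KSVZ axion model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

\begin{abstract}
The axion of the Kim-Shifman-Vainshtein-Zakharov (KSVZ) model comes with a heavy scalar and a vector-like quark (VLQ), whose decays in the early universe radiate gravitons. This radiation is known analytically for two-body decays, but a long-lived VLQ often decays into three or more particles. In this paper, we derive the tree-level graviton spectrum, at all energies $E_g$, for a particle of mass $M$ and spin $0$ or $1/2$ that decays through a local operator with at most one derivative into any number of scalars, fermions and gauge bosons. For non-derivative operators with massless products, the spectrum is built from a single five-term polynomial, and the radiated energy fraction obeys the sharp bound $3GM^2/(10\pi)$. For $n$ scalars the polynomial is $(2/n)(1-2E_g/M)^n$. This proves the soft $2/n$ law found numerically by Cline and Xu and extends it to the whole spectrum. We give explicit spectra for all VLQ decay operators up to dimension six. The corresponding gravitational wave (GW) spectra today are obtained in closed form, up to a factor that is shown to lie between $0.72$ and $1.28$ for any amount of early matter domination.
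\end{abstract}

\newpage

\section{Introduction}

The limit on the neutron electric dipole moment forces the CP-violating angle of QCD to satisfy $|\bar\theta|\lesssim10^{-10}$, and the Standard Model (SM) offers no reason for so small a value. The Peccei-Quinn (PQ) mechanism~\cite{PQ} solves this strong CP problem by turning $\bar\theta$ into a field, the axion~\cite{WW}. Its KSVZ realization~\cite{KSVZ} needs two more particles, a radial scalar $s$ and a VLQ $Q$. Both are usually far too heavy for colliders, but they may have been abundant in the early universe.

Every decay of a heavy particle is accompanied by graviton bremsstrahlung, which survives today as a high-frequency GW background. It has been calculated for two-body decays of the inflaton~\cite{NT,Barman,Tokareva}, of right-handed neutrinos~\cite{MNS} and of leptoquarks~\cite{LQ}. Its suppression by the plasma at low frequencies was derived in Refs.~\cite{Blas,MT}. Wang, He, Chao and Gao~\cite{WHCG} applied the mechanism to the KSVZ model and obtained the spectra of the three channels $s\to Q\bar Q$, $s\to HH$ and $Q\to qH$.

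In many KSVZ models, however, the VLQ decays only through operators of dimension five or higher~\cite{DMN}. These are the models in which it naturally lives long enough to dominate the universe~\cite{COR,DHMP}, so that the signal is largest, and most of the operators produce three or more particles. The closest earlier work on such decays is that of Cline and Xu~\cite{CX}, who studied a scalar decaying into $n$ massless scalars. They found by Monte Carlo integration that the soft limit is consistent with $2/n$ times the two-body value, and they evaluated the full spectrum numerically for $n=3$. We know of no analytic spectrum for a contact decay with $n\geq3$, with or without spin.

In this paper, we solve the problem for arbitrary $n$. Eq.~\eqref{eq:general} gives the spectrum for any operator with at most one derivative. Our main result is its closed form, Eq.~\eqref{eq:main}, which covers in particular every non-derivative operator with massless products. From it we obtain the $2/n$ law at all energies, Eq.~\eqref{eq:scalars}, a sharp bound on the radiated energy, Eq.~\eqref{eq:bound}, and the spectra of all VLQ operators up to dimension six, Table~\ref{tab:Q}. Eq.~\eqref{eq:massive} extends the result to massive scalars and fermions. The three spectra of Ref.~\cite{WHCG} are recovered as special cases. The calculation combines known tools: wave functions in a gravitational plane wave~\cite{Gibbons}, light-front variables~\cite{LB}, and the description of local operators by harmonic polynomials on phase space~\cite{HM}.

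Section 2 introduces the model and its decay operators. Section 3 treats the thermal history. The graviton spectra are derived in Section 4, and we conclude in Section 5.

\section{The KSVZ model}

The model contains a gauge singlet $\Phi$ with nonzero PQ charge and a colored Dirac fermion $Q$. We follow the conventions of Ref.~\cite{WHCG},
\begin{equation}
\begin{aligned}
\mathcal{L}={}&\mathcal{L}_{SM}+|\partial_\mu\Phi|^2+i\bar Q\gamma^\mu D_\mu Q-(y_Q\bar Q_L\Phi Q_R+h.c.)\\
&+\mu_\Phi^2|\Phi|^2-\lambda_\Phi|\Phi|^4-\lambda_{\Phi H}|\Phi|^2|H|^2+\mathcal{L}_{Qq}.
\end{aligned}
\end{equation}
With $\Phi=(f_a+s+ia)/\sqrt2$, the masses are $m_s=\sqrt{2\lambda_\Phi}f_a$ and $m_Q=y_Qf_a/\sqrt2$. The scalar decays through the non-derivative vertices $s\bar QQ$, $s|H|^2$ and $sa^2$.

The term $\mathcal{L}_{Qq}$ is linear in $Q$ and makes the VLQ unstable. Let $\varphi$, $\psi$ and $F$ denote a scalar, a Weyl fermion and a gauge field strength, all much lighter than $Q$. After the vacuum value of $\Phi$ is inserted and any mixing is rotated away, the operators of dimension $d\leq6$ fall into seven classes,
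\begin{equation}
\begin{aligned}
d=4:&\quad Q\psi\varphi,\\
d=5:&\quad Q\psi F,\quad Q\psi\varphi^2,\\
d=6:&\quad Q\psi\varphi^3,\quad Q\psi^3,\quad Q\psi F\varphi,\quad
(\bar Q\gamma^\mu\psi)(\varphi_1\overleftrightarrow{D}_{\!\mu}\varphi_2).
\end{aligned}
\label{eq:classes}
\end{equation}
Gauge and PQ charges decide which classes occur in a given model~\cite{DMN,DHMP}. All other placements of derivatives are removed by partial integration and the field equations, as in Ref.~\cite{Warsaw}.

The same reduction holds in the presence of a graviton. Reordering covariant derivatives can produce curvature terms, but the Ricci tensor of a GW vanishes. The Weyl tensor $W$ has four spinor indices of one chirality, so it first appears at $d=7$, for instance in $Q^\alpha\psi^\beta F^{\gamma\delta}W_{\alpha\beta\gamma\delta}$. Throughout, we work to first order in the decay operator and to lowest order in the SM couplings.

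\section{Thermal history}

We first identify which particle can be long-lived. The vertex $sa^2$ gives the well-known width (see, e.g., Ref.~\cite{SS})
\begin{equation}
\Gamma(s\to aa)=\frac{m_s^3}{32\pi f_a^2},
\end{equation}
which was not included in Ref.~\cite{WHCG}. For the benchmark $m_s=f_a=10^{12}\GeV$ used there it equals $10^{10}\GeV$, while the Hubble rate at $T=m_s$ is about $10^6\GeV$. The scalar then follows its equilibrium abundance and does not dominate the universe.

The VLQ is depleted by gauge annihilation until it freezes out~\cite{COR}. We keep its yield $Y_Q$, the number of quarks and antiquarks per unit entropy after freeze-out, as an input. The standard estimate~\cite{KT} with $\langle\sigma v\rangle\sim\pi\alpha_s^2/m_Q^2$ is $Y_Q\sim10^{-4}$ at $m_Q=10^{12}\GeV$. We use this number only for orientation.

Consider a non-relativistic species of mass $M$, width $\Gamma$ and energy density $\rho$, which decouples long before it decays. We assume that its decay products join the plasma while $g_*=106.75$ is constant. With $R$ the scale factor and $\rho_r$ the radiation density, the evolution equations are~\cite{ST}
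\begin{equation}
\rho R^3\propto e^{-\tau},\qquad \frac{d(\rho_rR^4)}{d\tau}=\rho R^4,\qquad
H^2=\frac{8\pi G}{3}(\rho+\rho_r),\qquad \tau\equiv\Gamma t .
\label{eq:background}
\end{equation}
Let $E_\infty$ be the final value of $\rho_rR^4$, and let $r\in(0,1]$ be the fraction of it supplied by the decays. A long matter-dominated era corresponds to $r\to1$. We define $R_*$ and $T_*$ as the point where the final radiation era, extrapolated backwards, has $H=\Gamma/2$,
\begin{equation}
T_*=\left(\frac{45}{16\pi^3g_*}\right)^{1/4}\sqrt{\Gamma m_{\rm Pl}}
=6.0\times10^8\GeV\left(\frac{\Gamma}{1\GeV}\right)^{1/2},
\end{equation}
with $m_{\rm Pl}=G^{-1/2}$. Put $\sigma=R/R_*$ and $\rho R^4=E_\infty C\sigma e^{-\tau}$, where $C$ is a constant. For $\mathcal{E}\equiv(\rho+\rho_r)R^4/E_\infty$, Eq.~\eqref{eq:background} becomes
\begin{equation}
\frac{d\tau}{d\sigma}=\frac{2\sigma}{\sqrt{\mathcal{E}}},\qquad
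\mathcal{E}=1-r+C\int_0^\sigma e^{-\tau}d\sigma',\qquad
C\int_0^\infty e^{-\tau}d\sigma=r .
\label{eq:reduced}
\end{equation}

We now bound the solution uniformly in $r$. Since $\mathcal{E}\leq1$, the function $\delta\equiv\tau-\sigma^2$ starts at zero and increases. Denoting by an overline the average with weight $(2/\sqrt\pi)e^{-\sigma^2}d\sigma$, we have
\begin{equation}
Ce^{-\tau}=\frac{2r}{\sqrt\pi}K(\sigma)e^{-\sigma^2},\qquad
K(\sigma)\equiv e^{-\delta(\sigma)}\Big/\,\overline{e^{-\delta}} .
\label{eq:K}
\end{equation}
The function $K$ decreases and has unit average. Hence $\mathcal{E}\geq1-r+r\erf\sigma\geq\erf\sigma$. In terms of $\vartheta=(1-e^{-\sigma^2})^{1/4}$, the error function satisfies
\begin{equation}
\vartheta^2\leq\erf\sigma\leq\frac{2}{\sqrt\pi}\vartheta^2 .
\end{equation}
The first inequality compares the Gaussian integral over a square with that over the inscribed disk. The second follows by differentiating $\erf^2\sigma$ and using $\erf\sigma\leq2\sigma/\sqrt\pi$. Therefore
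\begin{equation}
0\leq d\delta\leq d\hat\delta\equiv\left(\frac1\vartheta-1\right)d\sigma^2
=\frac{4\vartheta^2\,d\vartheta}{(1+\vartheta)(1+\vartheta^2)} .
\end{equation}
We need two elementary integrals,
\begin{equation}
\delta_0\equiv\int d\hat\delta=3\ln2-\frac\pi2,\qquad
\delta_1\equiv\int(1-\vartheta^2)\,d\hat\delta=2-\pi+2\ln2 .
\end{equation}
Jensen's inequality gives $\ln K(0)\leq\bar\delta=\int(1-\erf\sigma)\,d\delta\leq\delta_1$. Convexity of the exponential on $[0,\delta_0]$ gives
\begin{equation}
\frac1{K(\infty)}=\overline{e^{\delta(\infty)-\delta}}
\leq1+\frac{e^{\delta_0}-1}{\delta_0}\int\erf\sigma\,d\delta
\leq1+\frac{e^{\delta_0}-1}{\delta_0}\,\frac{2(\delta_0-\delta_1)}{\sqrt\pi} .
\end{equation}
Inserting $\delta_0=0.5086$ and $\delta_1=0.2447$, we find for all $\sigma$ and $r$
\begin{equation}
0.72<K(\sigma)<1.28 .
\label{eq:Kbound}
\end{equation}

The decays multiply the entropy by $(1-r)^{-3/4}$, so $C=\frac43(m_QY_Q/T_*)(1-r)^{3/4}$ for the VLQ. Eq.~\eqref{eq:K} at $\sigma=0$ then relates $r$ to the model parameters,
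\begin{equation}
\frac{r}{(1-r)^{3/4}}=\frac{2\sqrt\pi}{3K(0)}\,\frac{m_QY_Q}{T_*},\qquad 1\leq K(0)<1.28 .
\end{equation}
With the above estimate at $m_Q=10^{12}\GeV$, a Yukawa coupling of $10^{-5}$ gives $\Gamma\simeq1\GeV$ and $r\sim0.2$. A Planck-suppressed operator with $d=5$ has $\Gamma\lesssim10^{-3}\GeV$ and gives $r$ close to one.

\section{Gravitational wave spectrum}

Let $\Gamma_g$ be the rate of the decay with one additional graviton. We define the dimensionless spectrum $\cJ$ by
\begin{equation}
\frac{E_g}{M}\,\frac1\Gamma\frac{d\Gamma_g}{dx}=\frac{GM^2}{2\pi}\cJ(x),\qquad
x\equiv\frac{2E_g}{M},\qquad y\equiv1-x,
\label{eq:Jdef}
\end{equation}
and we write $\cI=\int_0^1\cJ dx$. Different channels are added with their branching ratios. Integrating the Boltzmann equation for the gravitons gives
\begin{equation}
h^2\Omega_{GW}(f)=h^2\Omega_\gamma^0\frac{GM^2}{2\pi}\int d\tau\,\frac{\rho R^4}{\rho_\gamma^0R_0^4}\,x\cJ(x)
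=\mathcal{N}\nu\int d\tau\,Ce^{-\tau}\cJ(\nu/\sigma),
\label{eq:Omega}
\end{equation}
where $\nu=f/f_*$, $\cJ$ vanishes for $x>1$, and
\begin{align}
f_*&=\frac{MR_*}{4\pi R_0}=1.6\times10^{13}\,{\rm Hz}\left(\frac{M}{10^{12}\GeV}\right)\left(\frac{1\GeV}{\Gamma}\right)^{1/2},\\
\mathcal{N}&=h^2\Omega_\gamma^0\,\frac{g_*}{2}\left(\frac{g_{*s}^0}{g_*}\right)^{4/3}\frac{GM^2}{2\pi}
=1.7\times10^{-20}\left(\frac{M}{10^{12}\GeV}\right)^2 .
\end{align}
Here we used $h^2\Omega_\gamma^0=2.47\times10^{-5}$ and $g_{*s}^0=3.91$. Since $\int d\tau\,C\sigma e^{-\tau}=r$, the integrated signal is exactly
\begin{equation}
\int h^2\Omega_{GW}\,d\ln f=\mathcal{N}\,r\,\cI .
\label{eq:sumrule}
\end{equation}

A non-increasing $\cJ$ is a positive superposition of step functions $\theta(x'-x)$. For one step, the last integral in Eq.~\eqref{eq:Omega} equals $Ce^{-\tau}$ at $\sigma=\nu/x'$. Eqs.~\eqref{eq:K} and \eqref{eq:Kbound} therefore imply
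\begin{equation}
h^2\Omega_{GW}(f)=\mathcal{N}\,r\,\widetilde K(\nu)\,S(\nu),\qquad 0.72<\widetilde K(\nu)<1.28,
\label{eq:today}
\end{equation}
where $\widetilde K$ is a weighted average of $K$ and tends to one as $r\to0$. For a polynomial $\cJ=\sum_j\cJ_jx^j$, the shape is a finite sum of incomplete gamma functions,
\begin{equation}
S(\nu)=\frac{2\nu}{\sqrt\pi}\int_{\nu^2}^\infty d\tau\,e^{-\tau}\cJ\!\left(\frac{\nu}{\sqrt\tau}\right)
=\frac{2}{\sqrt\pi}\sum_j\cJ_j\,\nu^{j+1}\,\Gamma\!\left(1-\frac j2,\nu^2\right).
\label{eq:S}
\end{equation}
The analogous radiation-era spectrum of a graviton line was given in Ref.~\cite{atoms}. Eq.~\eqref{eq:today} controls the error at every frequency, including the exponential tail, when the decaying particle dominates. It remains to calculate $\cJ$.

\subsection{Emission amplitude}

We take the parent at rest and the graviton momentum $q$ along the third axis. The momentum of a daughter of mass $\hat mM$ is written as
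\begin{equation}
p_{\alpha\dot\alpha}=\frac1M\begin{pmatrix}E-p_3&p_1-ip_2\\p_1+ip_2&E+p_3\end{pmatrix}
=\begin{pmatrix}u^2&u\bar v\\uv&v\bar v+\hat m^2/u^2\end{pmatrix},\qquad z\equiv u^2,
\end{equation}
with $u>0$ and $v$ complex. The parent momentum $P$ is the unit matrix, and $q={\rm diag}(0,x)$. Introduce the spinors $\lambda=(u,v)$, $\tilde\lambda=(u,\bar v)$ and $e=(0,1)$. Up to constants, the wave functions are
\begin{equation}
\begin{aligned}
\text{scalar:}&\quad 1,\\
\text{fermion:}&\quad(\psi_\alpha,\tilde\psi_{\dot\alpha})=(\hat me/u,\ \tilde\lambda)\quad\text{or}\quad(\lambda,\ -\hat me/u),\\
\text{massless field strength:}&\quad\tilde\lambda_{\dot\alpha}\tilde\lambda_{\dot\beta}\quad\text{or}\quad\lambda_\alpha\lambda_\beta .
\end{aligned}
\label{eq:wf}
\end{equation}
Each component $\chi$ is a polynomial of degree at most two in $v$ alone or in $\bar v$ alone.

Consider an operator with at most one derivative. By partial integration, we let the derivative act on the daughters. Inserting Eq.~\eqref{eq:wf} defines the decay amplitude $\cA$ as a polynomial in $v_i$ and $\bar v_i$, $i=1,\dots,n$. Momentum conservation is not yet imposed.

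The emission amplitude is the term of first order in $\kappa=\sqrt{32\pi G}$ of the same vertex, evaluated on solutions of the free field equations with spatial metric
\begin{equation}
\delta_{ij}+\kappa\,\epsilon_i\epsilon_j\,e^{iq\cdot X},\qquad \epsilon=(1,i,0)/\sqrt2 .
\end{equation}
The volume element is unchanged at this order. Let $\eta=-\frac\kappa2e^{iq\cdot X}$, and let $\hat p_{\alpha\dot\alpha}$ be the flat derivative with eigenvalue $p_{\alpha\dot\alpha}$ on $e^{ip\cdot X}$. In the symmetric vierbein, the covariant derivative $\cD$ equals $\hat p$ except for one component,
\begin{equation}
\cD_{1\dot2}=\hat p_{1\dot2}+\eta\,(\hat p_{2\dot1}+xN).
\label{eq:D}
\end{equation}
The first correction comes from the vierbein. The second is the spin connection, where the Lorentz generator $N$ acts on each dotted index as $(N\tilde\psi)_{\dot1}=0$, $(N\tilde\psi)_{\dot2}=\tilde\psi_{\dot1}$. To verify it, note that the only nonzero commutator of the frame is $[\hat p_{2\dot2},\eta\hat p_{2\dot1}]=x\eta\hat p_{2\dot1}$. The $N$ term cancels it in $[\cD,\cD]\varphi$, so the connection has no torsion. On the wave functions \eqref{eq:wf}, $N$ acts as $u\bp$, with $\partial=\partial/\partial v$ and $\bp=\partial/\partial\bar v$.

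Define the operator
\begin{equation}
T=v^2+xv\bp+\frac{x^2}{2}\bp^2+\frac{x^3}{6}\partial\bp^3 .
\end{equation}
To first order in $\eta$, every wave function in Eq.~\eqref{eq:wf} obeys
\begin{equation}
\cD_{\alpha\dot\alpha}\left[e^{ip\cdot X}\left(1+\frac\eta xT\right)\chi\right]
=e^{ip\cdot X}\left(1+\frac\eta xT\right)\left(p_{\alpha\dot\alpha}\chi\right).
\label{eq:identity}
\end{equation}
The components $1\dot1$ and $2\dot1$ are immediate because $\bp^3\chi=0$. The components $1\dot2$ and $2\dot2$ reduce to
\begin{equation}
T(\bar v\chi)=\bar vT\chi+x(v+x\bp)\chi,\qquad T(v\bar v\chi)=(v\bar v+x)T\chi,
\end{equation}
which follow from the Leibniz rule.

The Dirac equation and the Maxwell equations for the field strength are of first order. By Eq.~\eqref{eq:identity} they are solved by $e^{ip\cdot X}(1+\eta T/x)\chi$. The same function solves the Klein-Gordon equation, since the shift $xu^2$ of $\det p$, multiplied by $\eta v^2/x$, cancels the vierbein term $-\eta u^2v^2$. The correction carries the off-shell momentum $p+q$. It is therefore unique, and it equals the diagram in which this leg emits the graviton.

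The parent wave function receives no correction. Indeed, $\hat p_{2\dot1}$ vanishes on it, and the Dirac equation contains $\cD_{1\dot2}$ only through $\cD_{1\dot2}\tilde\psi_{\dot1}$ and $\cD_{1\dot2}\psi_2$, to which $N$ does not contribute. Emission from a derivative in the vertex is already contained in Eq.~\eqref{eq:identity}. The complete tree amplitudes for the two graviton helicities are thus
\begin{equation}
\mathcal{M}=-\frac{\kappa}{2x}\cT\cA,\qquad
\bar{\mathcal{M}}=-\frac{\kappa}{2x}\bar\cT\cA,\qquad
\cT=\sum_{i=1}^nT_i\equiv\sum_{j=0}^3x^j\cT_j,
\label{eq:amp}
\end{equation}
where $\bar\cT$ is obtained from $\cT$ by $v\leftrightarrow\bar v$. The first three terms are the soft factors of Weinberg~\cite{Weinberg} and of Cachazo and Strominger~\cite{CS} in this frame. For our operators, Eq.~\eqref{eq:amp} holds at every $x$.

\subsection{Phase space integration}

After averaging over the parent spin, the emission is isotropic and the graviton measure is $M^2x\,dx/(16\pi^2)$. Eqs.~\eqref{eq:Jdef} and \eqref{eq:amp} then give
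\begin{equation}
\cJ(x)=\frac{\sum\int d\Phi_n(P-q)\,\big(|\cT\cA|^2+|\bar\cT\cA|^2\big)}{2\sum\int d\Phi_n(P)\,|\cA|^2},
\end{equation}
where the sums run over spins and internal indices. Up to a constant,
\begin{equation}
d\Phi_n(P-q)=dz\,\prod_id^2v_i\;\delta^2\Big(\sum_iu_iv_i\Big)\,\delta\Big(y-\mu-\sum_i|v_i|^2\Big),\qquad
\mu\equiv\sum_i\frac{\hat m_i^2}{z_i},
\end{equation}
with $dz$ the normalized uniform measure on the simplex $\sum_iz_i=1$.

At fixed $z$, a real orthogonal transformation takes the $v_i$ to $v_0=\sum_iu_iv_i$ and $n-1$ further variables $w_k$. We set $v_0=0$ after $\cT$ has acted. The remaining integral is over a sphere in $\mathbb{C}^{n-1}$. For a polynomial $B$, let $\langle B\rangle_j$ be the average, with weight $\pi^{1-n}e^{-|w|^2}$, of the part of $B$ that has degree $j$ in both $w$ and $\bar w$. Terms of unequal degrees integrate to zero, and radial scaling gives
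\begin{equation}
\int\frac{d^{2n-2}w}{\pi^{n-1}}\,\delta(Y-|w|^2)\,B=\sum_j\langle B\rangle_j\,[Y]_{n-2+j},\qquad
[Y]_j\equiv\theta(Y)\frac{Y^j}{j!} .
\label{eq:radial}
\end{equation}
Hence, for every operator with at most one derivative,
\begin{equation}
\cJ(x)=\frac{\sum\int dz\sum_j\big\langle|\cT\cA|^2+|\bar\cT\cA|^2\big\rangle_j\,[y-\mu]_{n-2+j}}
{2\sum\int dz\sum_j\big\langle|\cA|^2\big\rangle_j\,[1-\mu]_{n-2+j}} .
\label{eq:general}
\end{equation}

The direction $v_0$ can be ignored in what follows. The shift $v_i\to v_i+cu_i$ at fixed $\bar v_i$ is a null rotation of all undotted indices of the daughters, and Lorentz invariance transfers it to the parent. For spin at most $1/2$, $\cA$ is therefore at most linear in $v_0$, and likewise in $\bar v_0$. The two null rotations change the parent spin along the third axis in opposite directions. For a state of definite spin, $\cA$ is thus independent of $v_0$ or of $\bar v_0$. Consequently
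\begin{equation}
\cT_0=w\cdot w,\qquad \cT_1=w\cdot\bp,\qquad \cT_2=\tfrac12\bp\cdot\bp,
\end{equation}
and the contractions $\partial\cdot\partial$, $\bp\cdot\bp$, $\partial\cdot\bp$ and $\gamma$ below may be evaluated with either the $w_k$ or the $v_i$.

\subsubsection{Massless final states}

For massless daughters of fixed helicities, $\cA$ is a contraction of spinors, and each contraction pairs an index $1$ with an index $2$. For a definite parent spin it therefore has definite degrees $\ell$ in $w$ and $\bar\ell$ in $\bar w$. We put $L=\ell+\bar\ell$ and $D=n+L$. Each daughter contributes $1$ to the operator dimension $d$ and each spinor contributes $1/2$, so
\begin{equation}
D=d-1\quad(\text{spin }0),\qquad D=d-2\ \text{ and }\ d-1\quad(\text{the two states of spin }1/2).
\end{equation}
The two spin states have equal widths, so $\cJ$ is the mean of their spectra. We assume
\begin{equation}
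\partial\cdot\bp\,\cA=0,\qquad \cT_3\cA=\bar\cT_3\cA=0 .
\label{eq:harmonic}
\end{equation}
By Eq.~\eqref{eq:wf}, both conditions hold for every non-derivative operator.

Consider the inner product $(f,f')=\int dz\int d^{2n-2}w\,\pi^{1-n}e^{-|w|^2}f^*f'$. The adjoints of the derivatives are $\partial_k^\dagger=w_k-\bp_k$ and $\bp_k^\dagger=\bar w_k-\partial_k$, so $\partial_k$ and $\bp_k$ are two independent sets of annihilation operators. By the first condition in Eq.~\eqref{eq:harmonic}, $\cA$ has occupation numbers $(\ell,\bar\ell)$. Substituting $w=\partial^\dagger+\bp$, we obtain
\begin{equation}
\cT_0\cA=U+2V+W,\qquad \cT_1\cA=V+W,\qquad \cT_2\cA=\tfrac12W,
\end{equation}
with
\begin{equation}
U=(\partial^\dagger\cdot\partial^\dagger)\cA,\qquad V=(\partial^\dagger\cdot\bp)\cA,\qquad W=(\bp\cdot\bp)\cA .
\end{equation}
These states have occupation numbers $(\ell+2,\bar\ell)$, $(\ell+1,\bar\ell-1)$ and $(\ell,\bar\ell-2)$, so they are orthogonal. With $\|\cA\|=1$, the commutation relations give
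\begin{equation}
\|U\|^2=2(n-1)+4\ell+\beta_-,\qquad \|V\|^2=\bar\ell+\gamma,\qquad \|W\|^2=\beta_+,
\end{equation}
where
\begin{equation}
\beta_-=\|\partial\cdot\partial\cA\|^2,\qquad \beta_+=\|\bp\cdot\bp\cA\|^2,\qquad
\gamma=\sum_{k,l}(\partial_l\bp_k\cA,\partial_k\bp_l\cA).
\label{eq:invariants}
\end{equation}
The coefficients of $x^0,\dots,x^4$ in $\|\cT\cA\|^2$ are then
\begin{equation}
\begin{gathered}
\|U\|^2+4\|V\|^2+\|W\|^2,\qquad 4\|V\|^2+2\|W\|^2,\\
\|V\|^2+2\|W\|^2,\qquad \|W\|^2,\qquad \tfrac14\|W\|^2 .
\end{gathered}
\label{eq:coefficients}
\end{equation}
The coefficient of $x^j$ has degree $L+2-j$ in both $w$ and $\bar w$. In Eq.~\eqref{eq:general} it is therefore multiplied by $(D-2)!\,y^{D-j}/(D-j)!$. The other graviton helicity exchanges $\ell\leftrightarrow\bar\ell$ and $\beta_+\leftrightarrow\beta_-$. Averaging the two, we arrive at the main result,
\begin{equation}
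\boxed{\;\cJ(x)=\frac{1}{D(D-1)}\sum_{j=0}^4b_j\binom Djx^j(1-x)^{D-j}\;}
\label{eq:main}
\end{equation}
with
\begin{equation}
\begin{gathered}
b_0=2(D-1)+b_1,\qquad b_1=4c_1+2c_2,\qquad b_2=2c_1+4c_2,\qquad b_3=b_4=6c_2,\\
c_1=\frac L2+\gamma,\qquad c_2=\frac{\beta_++\beta_-}{2} .
\end{gathered}
\end{equation}

For a non-derivative operator, no particle carries both $v_i$ and $\bar v_i$, so $\gamma=0$ and $c_1=(D-n)/2$. If there is also no field strength, $\cA$ is at most linear in each variable and $c_2=0$. The spectrum then depends only on the spin of the parent, on $d$ and on $n$, whatever the Lorentz and flavor contractions are. Eq.~\eqref{eq:main} is written in the Bernstein basis, and its coefficients are non-increasing if $c_1\geq c_2$. In that case $\cJ$ is non-increasing and Eq.~\eqref{eq:today} applies.

Each Bernstein polynomial integrates to $1/(D+1)$, so
\begin{equation}
\cI=\frac{2(D-1)+10c_1+20c_2}{D(D^2-1)} .
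\label{eq:I}
\end{equation}
This quantity has a universal maximum. For $n=2$, Eq.~\eqref{eq:harmonic} forces $\cA\propto w^L$ or $\bar w^L$, and angular momentum along the third axis requires $L\leq2$. The cases $L=0,1,2$ have $(c_1,c_2)=(0,0)$, $(\frac12,0)$, $(1,1)$, and give
\begin{equation}
\cJ=y^2,\quad \frac{y+y^3}{2},\quad \frac{1+y^4}{2},\qquad\qquad \cI=\frac13,\quad\frac38,\quad\frac35 .
\label{eq:twobody}
\end{equation}

For $n\geq3$, the Cauchy-Schwarz inequality gives $\gamma\leq\sum_{k,l}\|\partial_k\bp_l\cA\|^2=\ell\bar\ell$. On states with $\ell$ quanta and $O(n-1)$ angular momentum $l$, the operator $(\partial^\dagger\cdot\partial^\dagger)(\partial\cdot\partial)$ has the eigenvalue $\ell(\ell+n-3)-l(l+n-3)$. Thus $\beta_-\leq\ell(\ell+n-3)$, and similarly for $\beta_+$. It follows that $\gamma+\beta_++\beta_-\leq L(D-3)$. Since $L\leq D-3$,
\begin{equation}
\cI\leq\frac{10D^2-53D+73}{D(D^2-1)}<\frac35 .
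\end{equation}
The last inequality is equivalent to $3D^3-50D^2+262D-365>0$. This cubic equals $52,75,70,55,48$ at $D=3,\dots,7$, and it increases for $D\geq7$. For any mixture of channels obeying Eq.~\eqref{eq:harmonic}, the fraction of the parent mass radiated in gravitons therefore satisfies
\begin{equation}
\frac{GM^2}{2\pi}\,\cI\leq\frac{3GM^2}{10\pi},
\label{eq:bound}
\end{equation}
with equality for a scalar decaying into two gauge bosons.

\subsubsection{Massive final states}

Now take a non-derivative operator whose products are scalars and fermions of arbitrary masses. The amplitude is a sum of homogeneous parts. Each part is annihilated by $\partial\cdot\partial$, $\bp\cdot\bp$ and $\partial\cdot\bp$, and has $\gamma=0$. The occupation numbers allow two different parts $\cA$ and $\cA'$ to interfere only through
\begin{equation}
(U,V')=\big(\cA,\,[(\partial^\dagger\cdot\bp)(\partial\cdot\partial)+2\,\partial\cdot\bp]\cA'\big)=0 .
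\end{equation}
So Eq.~\eqref{eq:coefficients} applies to each part separately at fixed $z$. With $N_L(z)=\sum\langle|\cA|^2\rangle_L$ and $Y=y-\mu$, we find
\begin{equation}
\cJ=\frac{\int dz\sum_LN_L\Big\{(2n-2+4L)[Y]_{n+L}+2Lx[Y]_{n+L-1}+\frac L2x^2[Y]_{n+L-2}\Big\}}
{\int dz\sum_LN_L\,[1-\mu]_{n+L-2}} .
\label{eq:massive}
\end{equation}

\subsection{GW spectrum from the scalar decay}

For a decay into $n$ massless scalars, $\cA$ is constant. Then $D=n$ and $c_1=c_2=0$, so
\begin{equation}
\cJ(x)=\frac2n(1-x)^n,\qquad \cI=\frac{2}{n(n+1)} .
\label{eq:scalars}
\end{equation}
At $x=0$ this proves the numerical finding of Ref.~\cite{CX} for all $n$. The hard part falls faster with $n$ than the soft part does. The function $x\cJ$ peaks at $x=1/(n+1)$ with height $2n^{n-1}/(n+1)^{n+1}$, which behaves as $2/(en^2)$ at large $n$.

The case $n=2$ reproduces the spectrum of $s\to HH$ in Ref.~\cite{WHCG}, and it also describes $s\to aa$. If the axions stream freely, they redshift in the same way as the gravitons. The signal of that channel is then fixed by the dark radiation $\Delta N_{\rm eff}$ that it produces, for any expansion history,
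\begin{equation}
\frac{\rho_{GW}}{\rho_a}=\frac{Gm_s^2}{6\pi},\qquad
\int h^2\Omega_{GW}\,d\ln f=2.0\times10^{-21}\,\Delta N_{\rm eff}\left(\frac{m_s}{10^{12}\GeV}\right)^2 .
\end{equation}

The decay $s\to Q\bar Q$ provides a test of Eq.~\eqref{eq:massive}. The amplitudes are proportional to $w$ and $\bar w$ for equal helicities, and to $\hat m(z_1-z_2)/\sqrt{z_1z_2}$ for opposite ones. With $\zeta=4m_Q^2/m_s^2$ we have $\mu=\zeta/(4z_1z_2)$, $N_1=2$ and $N_0=2(\mu-\zeta)$. Hence
\begin{equation}
\begin{aligned}
(1-\zeta)^{3/2}\cJ&=\int dz_1\,\theta(Y)\left[(1-\zeta)Y^2+\frac{x^2}{2}Y\right]\\
&=\alpha y\left[y+\frac{x^2}{2}+\zeta x-\frac\zeta2-\frac{\zeta^2}{2}\right]
-\frac\zeta4\left[(2-x)^2-(5-4x)\zeta+\zeta^2\right]\ln\frac{1+\alpha}{1-\alpha},
\end{aligned}
\end{equation}
where $\alpha=\sqrt{1-\zeta/y}$. This agrees in shape and normalization with Ref.~\cite{WHCG}, which uses the Feynman diagram calculation of Ref.~\cite{Barman}.

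\subsection{GW spectrum from the vector-like quark decay}

The classes $Q\psi\varphi^k$ and $Q\psi^3$ in Eq.~\eqref{eq:classes} have $\gamma=c_2=0$ and need no further calculation. For the other three we take the parent index to be dotted, since the conjugate operator has the same spectrum. The spin state $\dot1$ has $L=1$, and hence $(c_1,c_2)=(\frac12,0)$. We evaluate Eq.~\eqref{eq:invariants} for the state $\dot2$. For $n=3$, the simplex averages of $z_i$, $z_i^2$ and $z_iz_j$ with $i\neq j$ are $1/3$, $1/6$ and $1/12$.

For $Q\psi F$ and $Q\psi F\varphi$, label the fermion by $1$ and the gauge boson by $2$. Before normalization,
\begin{equation}
\cA=(u_1\bar v_2-u_2\bar v_1)\bar v_2,\qquad \bp\cdot\bp\,\cA=2u_1 .
\end{equation}
The Gaussian covariance of $v_i$ and $\bar v_j$ at $v_0=0$ is $\Pi_{ij}=\delta_{ij}-u_iu_j$. Wick's theorem gives $\|\cA\|^2=\int dz\,[(z_1+z_2)(1-z_2)+z_1]$, which equals $1$ for $n=2$ and $3/4$ for $n=3$. Dividing $4\int dz\,z_1$ by this norm, we find $\beta_+=2$ and $16/9$, so $c_2=1$ and $8/9$.

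For the current operator, label the scalars by $1,2$ and the fermion by $3$. Then
\begin{equation}
\cA=\bar v_1(u_1v_3-u_3v_1)-\bar v_2(u_2v_3-u_3v_2)=\bar v^TBv,\qquad
B=\begin{pmatrix}-u_3&0&u_1\\0&u_3&-u_2\\0&0&0\end{pmatrix}.
\end{equation}
Since $Bu=0$ and $\tr B=0$, Eq.~\eqref{eq:harmonic} holds. We have $\beta_\pm=0$ and
\begin{align}
\|\cA\|^2&=\int dz\,\tr(\Pi BB^T)=\int dz\,\big[1+z_3-z_3(z_1+z_2)-(z_1-z_2)^2\big]=1,\\
\gamma&=\int dz\,\tr B^2=\int dz\,2z_3=\frac23,
\end{align}
so $c_1=5/3$. This amplitude is odd under exchange of the scalar momenta, while that of $Q\psi\varphi^2$ is even. Because $\cT$ is symmetric, the two operators do not interfere in $\cJ$.

\begin{table}[t]
\centering
\small
\renewcommand{\arraystretch}{1.55}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Operator & $d$ & $(D,c_1,c_2)$ & $\cJ(x)$ & $\cJ(0)$ & $\cI$\\
\hline
$Q\psi\varphi$ & 4 & $(2,0,0)$, $(3,\frac12,0)$ & $y^2+\frac14x^2y$ & $1$ & $\frac{17}{48}$\\
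\hline
$Q\psi F$ & 5 & $(3,\frac12,0)$, $(4,1,1)$ & $\frac14(1+y)(1+y^3)$ & $1$ & $\frac{39}{80}$\\
\hline
$Q\psi\varphi^2$ & 5 & $(3,0,0)$, $(4,\frac12,0)$ & $\frac23y^3+\frac14x^2y^2$ & $\frac23$ & $\frac{7}{40}$\\
\hline
$Q\psi\varphi^3$ & 6 & $(4,0,0)$, $(5,\frac12,0)$ & $\frac12y^4+\frac14x^2y^3$ & $\frac12$ & $\frac{5}{48}$\\
\hline
$Q\psi^3$ & 6 & $(4,\frac12,0)$, $(5,1,0)$ & $\cJ_{4f}$ & $\frac{19}{30}$ & $\frac16$\\
\hline
$Q\psi F\varphi$ & 6 & $(4,\frac12,0)$, $(5,1,\frac89)$ & $\cJ_{4f}+\Delta$ & $\frac{61}{90}$ & $\frac{13}{54}$\\
\hline
current & 6 & $(4,\frac12,0)$, $(5,\frac53,0)$ & $\cJ_{4f}+\frac1{15}y^5+\frac13xy^3$ & $\frac{7}{10}$ & $\frac{7}{36}$\\
\hline
\end{tabular}
\caption{Graviton spectra for all VLQ decay operators up to dimension six, with $x=2E_g/m_Q$ and $y=1-x$. Each spectrum is the mean of Eq.~\eqref{eq:main} over the two spin states in the third column. The functions $\cJ_{4f}$ and $\Delta$ are defined in Eq.~\eqref{eq:4f}.}
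\label{tab:Q}
\end{table}

The resulting spectra are collected in Table~\ref{tab:Q}, where
\begin{equation}
\begin{aligned}
\cJ_{4f}&=\frac3{10}y^5+\frac13y^3+\frac12xy^3+\frac14x^2y^2,\\
\Delta&=\frac{2y}{45}\left(y^4+5xy^3+20x^2y^2+30x^3y+15x^4\right).
\end{aligned}
\label{eq:4f}
\end{equation}
The first row equals $(1-x)(2-x)^2/4$. It reproduces the result of Ref.~\cite{WHCG}, whose shape was found earlier for right-handed neutrinos~\cite{MNS}. To our knowledge the other six rows are new.

The three-body rows can be checked at $x=0$ by an independent method. For a massive parent and massless products, Weinberg's angle-integrated soft formula~\cite{Weinberg} takes the form
\begin{equation}
\cJ(0)=1+\frac{4}{M^2}\Big\langle\sum_{i<j}p_i\cdot p_j\,\ln\frac{p_i\cdot p_j}{2E_iE_j}\Big\rangle,
\end{equation}
where the average is over the non-radiative decay. For $n=3$, put $t_i=1-2E_i/M$, so that $\sum_it_i=1$. The formula becomes
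\begin{equation}
\cJ(0)=1+2\sum_i\big\langle t_i\ln t_i-(1-t_i)\ln(1-t_i)\big\rangle .
\end{equation}
The Dalitz weights $1$, $t_1t_2$ and $t_1^2$ give $2/3$, $19/30$ and $7/10$. Up to permutations of the labels and normalization, these are the weights of $Q\psi\varphi^2$, of $Q\psi^3$ and of the current operator. The operator $Q\psi F\varphi$ has the weight $t_1t_3+t_3^2$. Its two terms have integrals in the ratio $1:2$, which gives $\frac13\cdot\frac{19}{30}+\frac23\cdot\frac7{10}=\frac{61}{90}$. All four values agree with the table. They also show that the soft coefficient is not fixed by the multiplicity alone once the products carry spin.

Every row has $c_1\geq c_2$, so the GW spectrum today is given by Eqs.~\eqref{eq:today} and \eqref{eq:S}. At fixed $m_Q$ and $r$, the integrated signal varies by a factor of $4.7$ among the operators. For $m_Q=10^{12}\GeV$ and $r\simeq1$, Eq.~\eqref{eq:sumrule} gives $8.3\times10^{-21}$ for the dipole $Q\psi F$, $6.1\times10^{-21}$ for the Yukawa coupling, and $1.8\times10^{-21}$ for $Q\psi\varphi^3$.

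The operator also affects the high-frequency tail. If $\cJ\propto y^k$ near the endpoint, Eq.~\eqref{eq:S} gives
\begin{equation}
\Omega_{GW}\propto f^{1-2k}e^{-f^2/f_*^2},\qquad f\gg f_* .
\end{equation}
By Eq.~\eqref{eq:today}, the exponent $k$ is not changed by early matter domination. It is $0$ for $Q\psi F$, $1$ for $Q\psi\varphi$ and $Q\psi F\varphi$, $3$ for $Q\psi\varphi^3$, and $2$ for the remaining three classes.

\section{Conclusion}

The VLQ of the KSVZ model gives its largest graviton signal when it is long-lived, and a long lifetime points to higher-dimensional decay operators. We have extended the analytic calculation of graviton bremsstrahlung from two-body decays to contact decays of any multiplicity. The emission amplitude is a differential operator acting on the decay amplitude, and the transverse phase space integral reduces to oscillator algebra. This leads to the closed formula \eqref{eq:main}, to a proof of the $2/n$ law together with its hard part, to the sharp bound \eqref{eq:bound}, and to the spectra of all VLQ operators up to dimension six. The GW spectra today follow in closed form with a controlled error. The decay formulas use only the spin of the parent and the form of the operator, so they also apply to inflatons, moduli and heavy neutrinos.

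The results hold at tree level and describe emission in vacuum. They do not apply at frequencies so low that the decay products lose their direction before the graviton is formed~\cite{Blas,MT}, and GWs from scattering in the plasma have to be added separately. By Eqs.~\eqref{eq:sumrule} and \eqref{eq:bound}, the integrated signal is at most about $10^{-20}(M/10^{12}\GeV)^2$, far below present sensitivities. If it is ever measured, its shape will carry information on the operator through which the VLQ decays.

\end{document}
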